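\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Dissipation in 2D relativistic degenerate Fermi gases beyond the relaxation approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bulk viscosity, shear viscosity and thermal conductivity of a two-dimensional relativistic gas of massive fermions are obtained in the degenerate regime from the complete Uehling-Uhlenbeck kernel, with no relaxation model and no polynomial truncation. For any Fermi momentum and a wide class of cross sections, including hard disks, they behave as $T^2/\ln(1/T)$, $1/T^2$ and $1/(T\ln(1/T))$ respectively. The prefactors and the constants under the logarithms are determined, in closed form for both viscosities, and the remainders are bounded rigorously. It follows that no relaxation time, even an energy dependent one, yields the three coefficients to within bounded factors. The negative bulk viscosity reported for Marle's model is traced to a matching condition.
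\end{abstract}

\section{Introduction}

Transport in planar relativistic gases has become a practical question since the carriers in graphene were found to flow as a viscous fluid \cite{LF}. When the carriers are degenerate, the natural kinetic description is the Uehling-Uhlenbeck equation \cite{UU,CK}. Its collision kernel is hard to invert, and it is commonly replaced by the relaxation term of Marle or of Anderson and Witting.

In two dimensions this route was followed for non-degenerate gases in Refs. \cite{Mendoza,Gabbana}, while classical hard disks were treated with the complete kernel, in a first polynomial approximation, in Ref. \cite{GM}. M\'endez, Garc\'ia-Perciante and Chac\'on-Acosta \cite{MGC} then obtained the three coefficients of massive quantum gases in both relaxation models. Their expressions contain an undetermined relaxation parameter, the two models disagree, and Marle's bulk viscosity comes out negative. No degenerate result from the complete kernel was available for comparison.

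More is known for non-relativistic fermions. The three-dimensional low temperature equation of Abrikosov and Khalatnikov \cite{AK} was diagonalized in Refs. \cite{BS,JSW}. In the plane, the leading behavior of the thermal conductivity and the shear viscosity was studied in Refs. \cite{FE,LM,Novikov,AD,GNH}, and the electrical conductivity of Dirac fermions was found to logarithmic accuracy in Ref. \cite{KYM}. Closest to the present work, Boeve and Hofmann \cite{BH} recently computed the non-logarithmic part of the collision matrix of a parabolic band by matched asymptotics, and applied it to the lifetimes of odd modes. An ideal gas with a parabolic band, however, has no bulk viscosity.

Here the relativistic problem is solved for strongly degenerate fermions. Both viscosities are found in closed form, Eqs. (\ref{mu}) and (\ref{eta}), and the thermal conductivity is given by Eq. (\ref{lambda}). To our knowledge, the bulk viscosity, the third term in the expansion of the shear viscosity, and the relativistic form of the set have not appeared before. The error terms are proved. This requires a lower bound on the collision operator valid for arbitrary perturbations, which an expansion of matrix elements does not supply. The variational principle used is Kohler's \cite{Kohler}, and the idea of reaching the next-to-leading logarithm from the leading solution is borrowed from Arnold, Moore and Yaffe \cite{AMY}.

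Section 2 sets up the Chapman-Enskog problem. Section 3 reduces the collision bracket and states two estimates for it, from which the coefficients are derived in Sect. 4. Particular cases and the relaxation models are examined in Sect. 5, and Sect. 6 contains final remarks. The two estimates are proved in Appendices A and B, and the limiting integral equations are solved in Appendix C.

\section{Basic setup of the problem}

\subsection{The kinetic equation and the transition rate}

We take $m=c=k=1$, so that the relativistic parameter of Ref. \cite{MGC} is $\zeta=1/T$. In the comoving frame a particle has energy $x$ and momentum $\mathbf p$, with modulus $p=\sqrt{x^2-1}$ and polar angle $\vartheta$. The invariant measure is $dP=dx\,d\vartheta$. With $f=gF$, $g=g_s/h^2$ and $\bar F=1-F$, the kinetic equation reads
\begin{equation}
p_1\cdot\partial F_1=g\int W\,\delta^3(p_1+p_2-p_3-p_4)\left(F_3F_4\bar F_1\bar F_2-F_1F_2\bar F_3\bar F_4\right)dP_2\,dP_3\,dP_4 .
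\end{equation}
The rate $W(s,\chi)$ depends on $s=(p_1+p_2)^2$ and on the center of mass scattering angle $\chi\in(-\pi,\pi)$. It equals $\sqrt s$ times the invariant flux times the differential cross section. We take it even in $\chi$ and, since particles 3 and 4 can be relabeled, $\pi$-periodic.

\emph{We assume that $W$ is independent of $T$ and locally H\"older continuous on $[4,\infty)\times\mathbb R$, and that for some $N$ and every $\delta>0$}
\begin{equation}
0\le W\le Cs^N,\qquad W\ge c_\delta s^{-N}\quad\text{for } s\ge4+\delta .\label{hyp}
\end{equation}
A constant rate is allowed. So are hard disks of diameter $d$, for which $W=\frac d8s\sqrt{s-4}\,(|\sin\frac\chi2|+|\cos\frac\chi2|)$.

The chemical potential $\alpha>1$, which includes the rest energy, is fixed while $T\to0$. We write
\[
p_F=\sqrt{\alpha^2-1},\qquad \xi=(x-\alpha)/T,\qquad L=\ln(1/T).
\]
The positive constants $c,C,\varepsilon$ may change from line to line but never depend on $T$.

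\subsection{The Chapman-Enskog solution}

From now on $F=(e^\xi+1)^{-1}$, and the perturbed occupation is $F+F\bar F\phi$. Let $(S,\phi)=g\int F\bar F S\phi\,dP$. Once the Euler equations are used, the drift term is \cite{MGC}
\[
p\cdot\partial F=\frac{F\bar F}{T}\left[S_0\,\nabla\cdot\mathbf u+\frac{x-h_e}{T}\,\mathbf p\cdot\mathbf X+p^ip^j\mathring\sigma_{ij}\right],\qquad \mathbf X=\nabla T-\frac{T}{nh_e}\nabla\mathrm p .
\]
Here $h_e$ is the enthalpy per particle, $\mathrm p$ the pressure and $\mathring\sigma$ the shear tensor. The function $S_0$ is $p^2/2$ plus a combination of $x$ and $x^2$, and the Euler equations say that the bracket is orthogonal to the collision invariants. Hence
\begin{equation}
S_0=-\frac{\Theta(x)}{2\Theta(0)},\qquad S_1=(x-h_e)\,p\cos\vartheta,\qquad S_2=\tfrac12p^2\cos2\vartheta\label{sources}
\end{equation}
represent the three sources, where $\Theta$ is the monic quadratic orthogonal to $1$ and $x$.

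The linearized kernel defines the bracket
\[
D[\phi]=\frac{g^2}4\int W\,F_1F_2\bar F_3\bar F_4\,(\phi_1+\phi_2-\phi_3-\phi_4)^2\,d\Gamma ,
\]
with $d\Gamma=\delta^3(p_1+p_2-p_3-p_4)\prod_j dP_j$. For any quadratic form, two arguments will denote the associated bilinear form. Define
\[
K[S]=\sup_\phi\{2(S,\phi)-D[\phi]\},
\]
the supremum being over measurable functions of polynomial growth. If $K[S]$ is finite, Riesz's theorem gives a weak solution of $D[\phi,\cdot]=(S,\cdot)$, and $(S,\phi)=K[S]$. The constitutive equations are then $\mathbf q=-\lambda\mathbf X$ and $\Pi^{ij}=-\eta\mathring\sigma^{ij}-\mu\delta^{ij}\nabla\cdot\mathbf u$, with
\begin{equation}
\mu=\frac{K[S_0]}{T},\qquad\lambda=\frac{K[S_1]}{T^2},\qquad\eta=\frac{2K[S_2]}{T}.\label{coef}
\end{equation}
As in Ref. \cite{MGC}, $\eta$ is twice the usual shear viscosity. Adding a collision invariant to $\phi$ does not change $(S,\phi)$, so Eq. (\ref{coef}) holds in both the particle and the energy frame. Since $D$ is invariant under rotations and reflections, it suffices to take $\phi=G(\xi)\cos l\vartheta$ for the source $S_l$.

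\section{The collision bracket of the degenerate gas}

\subsection{Kinematics}

Let $E$ be the total energy of a collision, and let $P$ and $\Phi$ be the modulus and angle of its total momentum, so that $s=E^2-P^2$. Let $\theta$ and $\theta'$ be the center of mass angles of particles 1 and 3, measured from the total momentum, so that $\chi=\theta-\theta'$. Each two-body phase space contributes $d\theta/\sqrt s$, which gives $d\Gamma=P\,dP\,d\Phi\,dE\,d\theta\,d\theta'/s$. Moreover,
\[
u=x_1-x_2=R\cos\theta,\quad u'=x_3-x_4=R\cos\theta',\quad R^2=\frac{(E^2-s)(s-4)}{s}.
\]
Each $R<E-2$ corresponds to two values $s_-<2E<s_+$. On either branch $P|dP|/s=R|dR|/Z$, with
\[
Z=\sqrt{[(E-2)^2-R^2][(E+2)^2-R^2]} .
\]
At fixed $\chi$ one has $R\,dR\,d\theta=du\,du'/|\sin\chi|$. Therefore
\[
d\Gamma=\sum_\pm\frac{d\Phi\,dE\,du\,du'\,d\chi}{Z|\sin\chi|},\qquad dE\,du\,du'=4T^3d\xi_1d\xi_2d\xi_3 .
\]

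On the hyperplane $\xi_1+\xi_2=\xi_3+\xi_4$ the product $F_1F_2\bar F_3\bar F_4$ is symmetric in the four energies, and we introduce
\[
d\rho=\frac{d\xi_1d\xi_2d\xi_3}{16\prod_j\cosh(\xi_j/2)},\qquad d\mathfrak m=\sum_\pm\frac{4p_F^2\,W(s_\pm,\chi)\,d\chi}{Z|\sin\chi|},
\]
\[
Q_l[G]=\int_{\text{all }x_j>1}d\rho\int d\mathfrak m\,\left|G_1e^{il\vartheta_1}+G_2e^{il\vartheta_2}-G_3e^{il\vartheta_3}-G_4e^{il\vartheta_4}\right|^2,
\]
where $G_j=G(\xi_j)$. Then $D[G\cos l\vartheta]=\pi g^2T^3Q_l[G]/(2p_F^2)$ for $l=0$, and half of this for $l=1,2$. Equation (\ref{coef}) becomes, with no approximation,
\begin{equation}
\mu=\frac{2\pi p_F^2T^2}{\alpha^4}k_0,\qquad\lambda=\frac{4\pi p_F^4}{T}k_1,\qquad\eta=\frac{2\pi p_F^6}{T^2}k_2,\label{scaled}
\end{equation}
where $k_l=\sup_G\{2J_l^T[G]-Q_l[G]\}$. The functional $J_l^T[G]$ is the integral of $F\bar FG\,d\xi$ against
\[
\frac{\alpha^2\Theta(x)}{T^2\Theta(0)},\qquad\frac{(x-h_e)p}{Tp_F},\qquad\frac{p^2}{p_F^2}\qquad(l=0,1,2).
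\]
By Sommerfeld's expansion these differ by $O(T(1+\xi^2))$ from $\xi^2-\pi^2/3$, $\xi$ and $1$. The limiting functionals are called $J_l$. Extending $G$ by zero to $x<1$, we have
\[
J_l^T[G]=J_l[G]+O(T\|G\|),\qquad\|G\|^2=\int e^{-3|\xi|/2}G^2\,d\xi .
\]

\subsection{Two low temperature estimates}

Small angle scattering is logarithmically enhanced for collinear and for head-on pairs. Their rates are $W_c=W(4,0)\ge0$ and $W_h=W(4\alpha^2,0)>0$, and we put $w=W_c+W_h$. With $s_\beta=4+4p_F^2\sin^2(\beta/2)$ and Euler's constant $\gamma_E$, define
\begin{align*}
\Lambda_c&=W_c\ln\frac{e^{\gamma_E}p_F^2}{\pi T}+\int_0^{\pi/2}\!\frac{W(4,\chi)-W_c}{\sin\chi}d\chi+\frac12\int_0^\pi[W(s_\beta,0)-W_c]\cot\frac\beta2\,d\beta,\\
\Lambda_h&=W_h\ln\frac{e^{\gamma_E}p_F^2}{\pi\alpha T}+\int_0^{\pi/2}\!\frac{W(4\alpha^2,\chi)-W_h}{\sin\chi}d\chi+\frac12\int_0^\pi[W(s_\beta,0)-W_h]\tan\frac\beta2\,d\beta,\\
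w_s&=\int_{-\pi}^\pi W(4\alpha^2,\chi)|\sin\chi|\,d\chi,\qquad w_f=\int_0^\pi W(s_\beta,0)\sin\beta\,d\beta .
\end{align*}
Thus $\Lambda=\Lambda_c+\Lambda_h$ equals $wL$ plus a constant. Let
\[
a=G_1-G_3,\quad b=G_2-G_4,\quad\omega=\xi_1-\xi_3,\quad\Omega=\ln\frac{e^{\gamma_E}|\omega|}{2\pi}.
\]
Set $Q_l^0=4\int q_l\,d\rho$, integrated over the whole hyperplane, with
\begin{align}
q_0&=(a+b)^2(\Lambda-w\Omega),\nonumber\\
q_1&=(a+b)^2(\Lambda_c-W_c\Omega)+(a-b)^2(\Lambda_h-W_h\Omega),\label{q}\\
q_2&=q_0+w_s(G_1+G_2)(G_3+G_4)-4w_f\,ab .\nonumber
\end{align}

The following statements hold for all small $T$ and all $G$ of polynomial growth.

\medskip\noindent\textbf{Expansion} (Appendix A). \emph{For each fixed $G'$ of polynomial growth on $\mathbb R$,}
\begin{equation}
Q_l[G',G]=Q_l^0[G',G]+O(T^\varepsilon\|G\|).\label{exp}
\end{equation}

\noindent\textbf{Lower bound} (Appendix B). \emph{One can write $G=G^\parallel+G^\perp$ with}
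\begin{equation}
\|G^\perp\|^2\le C\,Q_l[G]/L .\label{coer}
\end{equation}
\emph{For $l=0,1$, the function $G^\parallel\cos l\vartheta$ is a collision invariant. For $l=2$, one has $G^\parallel=g_0+g_1\xi$ with $g_0^2+g_1^2\le CQ_2[G]$.}
\medskip

Equation (\ref{q}) is the relativistic counterpart of the formal expansion in Ref. \cite{BH}. The lower bound shows in particular that the three coefficients are finite.

\section{Transport coefficients from the complete kernel}

\subsection{The variational estimate}

Write $Q_l^0=LA_l+B_l$, where $A_l$ and $B_l$ do not depend on $T$, and note that $A_2=A_0$. For $G'$ of polynomial growth, $|B_l[G',G]|\le C\|G\|$.

The marginals of $\rho$ have density $\nu=(\pi^2+\xi^2)F\bar F/2$. Let $\langle\cdot,\cdot\rangle$ be the scalar product with weight $\nu$, and let $\mathcal EG(\xi_1)$ be the mean of $G(\xi_2)$ given $\xi_1$. The measure $\rho$ is invariant under permutations of $(\xi_1,\xi_2,-\xi_3,-\xi_4)$ and under a global change of sign. Even and odd functions therefore decouple, and expanding the squares gives
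\begin{equation}
\int(a\pm b)^2d\rho=4\langle G,(1-\mathcal E)G\rangle,\label{forms}
\end{equation}
except that $\int(a+b)^2d\rho=4\langle G,(1+3\mathcal E)G\rangle$ when $G$ is odd.

Put $\gamma=(3W_c-W_h)/w\in[-1,3)$. Appendix C provides an even function $\hat G_0$ with $\langle1,\hat G_0\rangle=0$ and an odd function $\hat G_1$, both of polynomial growth, such that
\[
\langle(1-\mathcal E)\hat G_0,\cdot\rangle=J_0,\qquad\langle(1+\gamma\mathcal E)\hat G_1,\cdot\rangle=J_1 .
\]
By Eq. (\ref{forms}), this means $A_l[\hat G_l,\cdot]=16wJ_l$ for $l=0,1$.

For any trial function $\tilde G$, completing the square gives
\begin{equation}
k_l=2J_l^T[\tilde G]-Q_l[\tilde G]+\sup_G\{2r[G]-Q_l[G]\},\qquad r=J_l^T-Q_l[\tilde G,\cdot].\label{square}
\end{equation}
For $l=0,1$ take $\tilde G=\hat G_l/(16wL)$. The residual $r$ vanishes on collision invariants, so Eqs. (\ref{exp}) and (\ref{coer}) yield
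\[
|r[G]|=|r[G^\perp]|\le\frac CL\|G^\perp\|\le CL^{-3/2}Q_l[G]^{1/2}.
\]
The supremum in Eq. (\ref{square}) thus lies between $0$ and $CL^{-3}$. Evaluating the other two terms by Eq. (\ref{exp}) and inverting, we obtain
\begin{equation}
k_l=\frac{J_l[\hat G_l]^2}{Q_l^0[\hat G_l]+O(1/L)},\qquad l=0,1.\label{master}
\end{equation}

\subsection{Thermal dissipation}

Appendix C gives $J_1[\hat G_1]=H(\gamma)$ and $\langle\hat G_1,\mathcal E\hat G_1\rangle=-H'(\gamma)$, where
\[
H(\gamma)=\sum_{j=2,4,\dots}\frac{2(2j+1)}{e_j(e_j-2\gamma)},\qquad e_j=j(j+1),
\]
is the series of Refs. \cite{BS,JSW}. Define
\[
\bar\Omega(\gamma)=\frac1{4wH}\int\Omega\left[W_c(a+b)^2+W_h(a-b)^2\right]d\rho\qquad\text{for }G=\hat G_1,
\]
a number which depends on $\gamma$ alone. Equations (\ref{q}) and (\ref{forms}) then give $Q_1^0[\hat G_1]=16H\Lambda_\lambda$, with
\[
\Lambda_\lambda=\Lambda-\frac{H'(\gamma)}{H(\gamma)}\left(3\Lambda_c-\Lambda_h-\gamma\Lambda\right)-w\bar\Omega(\gamma).
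\]
The last two terms do not depend on $T$. From Eqs. (\ref{scaled}) and (\ref{master}), the thermal conductivity is
\begin{equation}
\boxed{\lambda=\frac{\pi p_F^4H(\gamma)}{4T\,[\Lambda_\lambda+O(1/L)]}}\label{lambda}
\end{equation}
When $W_c=W_h$ all constants are elementary: $H(1)=1/2$, $H'(1)=\pi^2/18-1/3$ and $\bar\Omega(1)=0$.

\subsection{Viscous dissipation}

The scalar solution does not depend on the cross section. In terms of the digamma function $\psi$,
\[
\hat G_0=\frac43\,\mathrm{Re}\,\psi\!\left(\frac12+\frac{i\xi}{2\pi}\right)+\text{const}.
\]
It is shown in Appendix C that, for this function,
\begin{equation}
J_0[\hat G_0]=\frac{8\pi^2}{27},\qquad\frac{\langle\hat G_0,\mathcal E\hat G_0\rangle}{J_0[\hat G_0]}=\frac{31-3\pi^2}{9},\qquad\int\Omega\,(a+b)^2d\rho=0 .\label{numbers}
\end{equation}
Hence $Q_0^0[\hat G_0]=16\Lambda J_0[\hat G_0]$, and Eq. (\ref{master}) gives the bulk viscosity
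\begin{equation}
\boxed{\mu=\frac{\pi^3p_F^2T^2}{27\alpha^4\,[\Lambda+O(1/L)]}}\label{mu}
\end{equation}

The shear source needs one more step, because it does not vanish on the constants, which $A_2$ annihilates. Equation (\ref{q}) gives $Q_2^0[1,G]=16w_s\langle1,G\rangle$. With $\tilde g=3/(32\pi^2w_s)$ it follows that
\[
J_2[G]-Q_2^0[\tilde g,G]=\int F\bar F\left[1-\frac{3(\pi^2+\xi^2)}{4\pi^2}\right]G\,d\xi=-\frac3{4\pi^2}J_0[G].
\]
What is left of the shear source is thus the bulk source. We therefore take
\[
\tilde G=\tilde g-\frac{3}{4\pi^2}\frac{\hat G_0}{16wL}
\]
in Eq. (\ref{square}). The residual is a constant multiple of $B_2[\hat G_0,G]/L$, up to $O(T^\varepsilon\|G\|)$. Now $B_2[\hat G_0,1]=0$ because $\langle1,\hat G_0\rangle=0$, and $B_2[\hat G_0,\xi]=0$ by parity. The lower bound again gives $|r[G]|\le CL^{-3/2}Q_2[G]^{1/2}$, so that
\[
k_2=\tilde g+\frac9{16\pi^4}\frac{J_0[\hat G_0]^2}{Q_2^0[\hat G_0]}+O(L^{-3}).
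\]
For even $G$, Eq. (\ref{forms}) implies $\int ab\,d\rho=0$, while $\int(G_1+G_2)(G_3+G_4)d\rho=4\langle G,\mathcal EG\rangle$. Inserting Eq. (\ref{numbers}), the shear viscosity is
\begin{equation}
\boxed{\eta=\frac{3p_F^6}{16\pi T^2}\left[\frac1{w_s}+\frac1{9\Lambda+(31-3\pi^2)w_s}+O(L^{-3})\right]}\label{eta}
\end{equation}
The logarithm which fixes the bulk viscosity also governs the approach of $T^2\eta$ to its limit.

\section{Particular cases and relaxation models}

For a constant rate, put $\ell=\ln[e^{\gamma_E}p_F^2/(\pi T)]$. Up to relative errors $O(L^{-2})$ in $\mu$ and $\lambda$, and $O(L^{-3})$ in $\eta$,
\begin{gather*}
\mu=\frac{\pi^3p_F^2T^2}{54\alpha^4W\,(\ell-\frac12\ln\alpha)},\qquad
\lambda=\frac{\pi p_F^4}{16WT\,[\ell-(\frac{\pi^2}9-\frac16)\ln\alpha]},\\
\eta=\frac{3p_F^6}{64\pi WT^2}\left[1+\frac{2}{9(\ell-\frac12\ln\alpha)+62-6\pi^2}\right].
\end{gather*}
For hard disks one has instead $W_c=0$, $W_h=d\alpha^2p_F$ and $w_s=16W_h/3$.

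The non-relativistic limit provides two checks. With $\hbar=1$, the strongly screened electron gas of Ref. \cite{GNH} corresponds to $gW=1/(8\pi)$. The leading term of Eq. (\ref{eta}) then gives $\eta/(2\mathrm p)=3T_F/(2\pi T^2)$, with $T_F=p_F^2/2$, which is the viscous time found there. Also, the factor $1/9$ in Eq. (\ref{eta}) agrees with what one extracts from the series in Eq. (23) of Ref. \cite{Novikov}.

Consider now a relaxation model with an arbitrary time $\tau(x,T)>0$, written so as to respect the conservation laws \cite{RDN}. Since the sources are orthogonal to the invariants, Eq. (\ref{coef}) holds with $K[S]$ replaced by $(S,\tau S/x)$. An energy independent $\tau$ gives the Anderson-Witting coefficients of Ref. \cite{MGC}, and $\tau=\tau_{\rm M}x$ corresponds to Marle's model. For small $T$ and every $x>1$,
\[
p^4\le C\left[\frac{(x-h_e)^2p^2}{T^2}+\frac{S_0^2}{T^4}\right].
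\]
Indeed, if $|x-h_e|\ge T$ then $Tp\le(h_e+T)|x-h_e|$. Otherwise $|\xi|\le1+O(T)$, so that $|S_0|\ge cT^2$. Integrating against $\tau F\bar F/x$ gives
\[
\eta_\tau\le C\left(\lambda_\tau/T+\mu_\tau/T^4\right),
\]
with $C$ independent of $\tau$. For the complete kernel, Eqs. (\ref{lambda}), (\ref{mu}) and (\ref{eta}) show that $\eta/(\lambda/T+\mu/T^4)$ grows like $L$. \emph{Any such model is therefore wrong by a factor of at least $c\sqrt L$ in one of the three coefficients.}

The sign of Marle's bulk viscosity has a different origin. The solution $\phi=-\tau_{\rm M}S_0\nabla\cdot\mathbf u/T$ changes the energy density. The trace $(p^2/2,\phi)$ used in Ref. \cite{MGC} includes the equilibrium response of the pressure to that change, whereas the frame invariant dynamic pressure \cite{Kovtun} is $(S_0,\phi)$. By Eq. (\ref{sources}) and orthogonality,
\[
(S_0,p^2/2)=-\Theta(0)\,(S_0,S_0),
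\]
and $\Theta(0)>0$ because both zeros of $\Theta$ exceed 1. The trace thus yields $-\Theta(0)$ times the positive coefficient $\tau_{\rm M}(S_0,S_0)/T$. This holds at every temperature, and for bosons as well, with the weight $F(1+F)$. In the non-degenerate limit $\Theta(0)=(\zeta^2+4\zeta+2)/\zeta^2$, and the negative value in Appendix B of Ref. \cite{MGC} is recovered.

\section{Final remarks}

Equations (\ref{lambda}), (\ref{mu}) and (\ref{eta}) give the Navier-Stokes coefficients of the degenerate planar Fermi gas in terms of the cross section alone, for any Fermi velocity and in either frame. Heat and compression relax through logarithmically enhanced small angle collisions. A quadrupolar deformation of the Fermi circle is insensitive to those collisions and relaxes through head-on scattering at finite angles. A relaxation time that depends only on the energy cannot make this distinction.

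The expansions hold as $T\to0$ at fixed $\alpha>1$, and no uniformity is claimed as $\alpha\to1$ or $\alpha\to\infty$. Bosons and massless particles are not covered. The results concern the Uehling-Uhlenbeck equation with a fixed rate, so that mean field effects and the renormalization of $W$ in the Cooper channel \cite{Novikov} lie outside their scope.

\section*{Appendix A: Expansion of the bracket}

Let $\mathcal W$ be the set where $\max_j|\xi_j|\le L^2$. Powers of $L$ will be absorbed in $T^\varepsilon$. By reflection and the relabeling $3\leftrightarrow4$, we may restrict $\chi$ to $(0,\pi/2)$ and multiply by 4. Let $\tilde q_l$ be the inner integral in $Q_l$ over this range. It is a quadratic form in $G_1,\dots,G_4$.

Solving for $R$ in terms of $u$, $u'$ and $\chi$ gives
\[
R^2=\frac{4T^2\omega^2}{\sin^2\chi}+\frac{T^2(\xi_1-\xi_2)(\xi_3-\xi_4)}{\cos^2(\chi/2)} .
\]
In $\mathcal W$ the last term and its derivative are $O(T^2L^4)$, so
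\begin{equation}
-\sin\chi\,\partial_\chi R^2=2R^2\cos\chi+O(T^2L^4).\label{dR}
\end{equation}
With the first axis along the total momentum and $q=\sqrt{s-4}/2$,
\begin{equation}
\mathbf p_{1,2}=\left(\frac P2\pm\frac{Eq}{\sqrt s}\cos\theta,\ \pm q\sin\theta\right),\label{mom}
\end{equation}
and $\mathbf p_{3,4}$ are given by the same formula with $\theta'$.

We first bound the mass of $\mathfrak m$ on this range of $\chi$. The condition $R<E-2$ forces $\sin\chi\ge cT|\omega|$. Where $R\le\alpha-1$ we have $Z\ge c$. Elsewhere $\chi=O(TL^2)$, and Eq. (\ref{dR}) bounds $d\chi/(Z\sin\chi)$ by the integrable measure $C\,dR/(ZR)$. The mass is thus at most $C(L+|\ln|\omega||)$.

Suppose now that $|\omega|\ge T^{1/8}$, and split the range at $\chi_0=T^{1/2}$.

For $\chi>\chi_0$ we have $R=O(T^{1/2}L^2)$. Up to $O(T^\varepsilon)$, then, $Z=4p_F^2$, $s_-=4$ and $s_+=4\alpha^2$. By Eq. (\ref{mom}), to the same accuracy, all four directions coincide on the lower branch, while on the upper one they are $\pm e^{i\theta}$ and $\pm e^{i\theta'}$. Put $U=G_1+(-1)^lG_2$ and $V=G_3+(-1)^lG_4$. The contribution of this region is
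\begin{equation}
\int_{\chi_0}^{\pi/2}\frac{d\chi}{\sin\chi}\left\{W(4,\chi)(a+b)^2+W(4\alpha^2,\chi)\left[(U-V)^2+4UV\sin^2\frac{l\chi}2\right]\right\}.\label{reg1}
\end{equation}

For $\chi<\chi_0$ we have $R\ge R_0=2|\omega|T^{1/2}(1+O(T^\varepsilon))\ge cT^{5/8}$. Equation (\ref{dR}) shows that $R$ is monotone and that $d\chi/\sin\chi=(1+O(T^\varepsilon))|dR|/R$. The two branches are joined by setting $s=4+(E^2-4)\sin^2(\beta/2)$, for which
\[
\frac{|dR|}{ZR}=\frac{d\beta}{(E^2-4)\sin\beta},\qquad R=\frac{(E^2-4)\sin\beta}{2\sqrt s}.
\]
The variable $\beta$ runs from $\beta_c$ to $\pi-\beta_h$, where $\beta_c=R_0/p_F^2$ and $\beta_h=\alpha R_0/p_F^2$ up to factors $1+O(T^\varepsilon)$. Since $\cos\theta=u/R=O(T^{3/8}L^2)$ and $\chi$ is small, Eq. (\ref{mom}) puts particles 1 and 3 in one of the directions $e^{\pm i\beta/2}$, and particles 2 and 4 in the other, up to $O(T^\varepsilon)$. This region contributes
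\begin{equation}
\int_{\beta_c}^{\pi-\beta_h}\frac{d\beta}{\sin\beta}\,W(s_\beta,0)\left[(a+b)^2\cos^2\frac{l\beta}2+(a-b)^2\sin^2\frac{l\beta}2\right].\label{reg2}
\end{equation}
By H\"older continuity and the mass bound, the error in both expressions is $O(T^\varepsilon)\sum_jG_j^2$.

Next subtract the endpoint values of $W$, using $2/\sin\beta=\cot(\beta/2)+\tan(\beta/2)$ in Eq. (\ref{reg2}). The logarithms multiplying $W_c$ and $W_h$ are
\[
\ln\frac2{\chi_0}+\ln\frac2{\beta_c}=\ln\frac{2p_F^2}{T|\omega|},\qquad\ln\frac2{\chi_0}+\ln\frac2{\beta_h}=\ln\frac{2p_F^2}{\alpha T|\omega|},
\]
up to $O(T^\varepsilon)$. The sum of Eqs. (\ref{reg1}) and (\ref{reg2}) is therefore $q_l$, plus, for $l=1$, a constant multiple of $(G_1-G_2)(G_3-G_4)$. That term is odd under $3\leftrightarrow4$ and integrates to zero on every domain used here, so we omit it. Throughout $\mathcal W$ we have obtained
\begin{equation}
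|\tilde q_l-q_l|\le e\sum_jG_j^2,\qquad e=CT^\varepsilon+C(L+|\ln|\omega||)\,\mathbf 1_{|\omega|<T^{1/8}} .\label{point}
\end{equation}

The density of $\rho$ is at most $e^{-\max_j|\xi_j|}$. Since $\omega$ also equals $\xi_4-\xi_2$, each marginal of $e\,d\rho$ on $\mathcal W$ is bounded by $CT^\varepsilon e^{-|\xi|}$. In $\mathcal W$, $|G'|$ is bounded by a power of $L$. The error in $Q_l[G',G]$ from this set is thus at most $CT^\varepsilon\int e^{-|\xi|}|G|\,d\xi\le CT^\varepsilon\|G\|$.

Outside $\mathcal W$ we return to $d\Gamma=dP_1dP_2\,d\theta'/\sqrt s$. By symmetry it suffices to treat the terms containing $G_1$. The product of $W$, $|G'_j|$ and the statistical weight is at most
\[
C\exp\left(-L^2/16-7|\xi_1|/8-|\xi_2|/32\right),
\]
so these terms are $O(T^{-1}e^{-L^2/16}\|G\|)$. The same weight makes the part of $Q_l^0$ outside $\mathcal W$ negligible, $\ln|\omega|$ being locally integrable. This proves Eq. (\ref{exp}).

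\section*{Appendix B: The lower bound}

Let $\|\cdot\|_M$ be the norm of $L^2(-M,M)$. We first show that, for a large $M$ independent of $T$,
\begin{equation}
\|G\|^2\le C\left(Q_l[G]/L+\|G\|_M^2\right).\label{hardy}
\end{equation}

Consider the region $\mathcal R$ where $|\xi_1|\ge M\ge4$, $|\xi_2|\le1$ and $|\xi_3-\xi_4|\le1$, with $x_1>1$. In it the other three energies exceed 1, $|\omega|\ge1$, and the density of $\rho$ is at least $ce^{-|\xi_1|}$. We claim that the total mass of $\mathfrak m$ is at least $cL|\xi_1|^{-N'}$ for some $N'$.

Inside $\mathcal W$ the claim follows from Eq. (\ref{point}) with $l=0$ and $(G_j)=(1,0,0,0)$. Outside, keep only the pairs with $\mathbf p_1\cdot\mathbf p_2\le0$. They have $s\ge2+2x_2$, which is bounded away from 4. For fixed $\mathbf p_1,\mathbf p_2$, the variable $u'=R\cos\theta'$ has density at least $2/E$ on $|u'|\le|u|$, a condition met in $\mathcal R$. Equation (\ref{hyp}) then bounds the mass below by $cE^{-2-2N}$. Since $E\le C|\xi_1|$ and $L^2\le|\xi_1|$ there, the claim follows.

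If $\Delta$ denotes the sum inside the modulus in $Q_l$, then $G_1^2\le4(|\Delta|^2+G_2^2+G_3^2+G_4^2)$. Average this with the normalized measure $\mathfrak m$, multiply by $e^{-3|\xi_1|/2}$ and integrate over $\mathcal R$. Since $|\xi_3|$ and $|\xi_4|$ differ from $|\xi_1|/2$ by at most 1,
\begin{align*}
\int_{|\xi|\ge M}e^{-3|\xi|/2}G^2d\xi&\le\frac CLQ_l[G]+Ce^{-3M/2}\|G\|_1^2+C\int_{|\xi|\ge M/2-1}e^{-3|\xi|}G^2d\xi\\
&\le\frac CLQ_l[G]+Ce^{-3M/4}\|G\|^2,
\end{align*}
with $C$ independent of $M$. For large $M$ the last term is absorbed, which proves Eq. (\ref{hardy}). We now fix $M$.

Let $A_l^M$ and $B_l^M$ be the forms $A_l$ and $B_l$ restricted to the cube $\max_j|\xi_j|\le M$. Both are bounded on $L^2(-M,M)$. Discarding all other collisions and using Eq. (\ref{point}),
\begin{equation}
Q_l[G]\ge LA_l^M[G]+B_l^M[G]-CT^\varepsilon\|G\|_M^2 .\label{cube}
\end{equation}
The non-negative form $A_l^M$ is a multiplication by a function bounded away from zero, plus an integral operator with bounded kernel. By the Fredholm alternative it is coercive on the orthogonal complement of its null space.

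For $l=0,2$ a null vector satisfies $G_1+G_2=G_3+G_4$ almost everywhere. Then $G_1+G_2$ depends only on $\xi_1+\xi_2$, and applying $\partial_1-\partial_2$ in the sense of distributions shows that $G$ is affine. For $l=1$, since $W_h>0$, a null vector satisfies $G_1-G_2=G_3-G_4$. Relabeling 3 and 4 shows that $G$ is constant.

For $l=0$, let $G^\parallel$ be the affine projection of $G$ in $L^2(-M,M)$. For $l=1$, let it be the multiple of $p$ for which $G^\perp$ has zero mean on $(-M,M)$. In both cases $Q_l[G^\perp]=Q_l[G]$, so Eq. (\ref{cube}) gives $\|G^\perp\|_M^2\le CQ_l[G]/L$. Equation (\ref{hardy}) then yields Eq. (\ref{coer}).

For $l=2$, let $G^\parallel=g_0+g_1\xi$ be the affine projection. On such functions
\[
B_2^M[G^\parallel]=4\int_{\rm cube}\left\{w_s[2g_0+g_1(\xi_1+\xi_2)]^2+4w_fg_1^2\omega^2\right\}d\rho\ge c(g_0^2+g_1^2).
\]
For large $L$ the remaining terms of $B_2^M$ are absorbed by the Cauchy-Schwarz inequality, and Eq. (\ref{cube}) gives
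\[
Q_2[G]\ge c\left(L\|G^\perp\|_M^2+g_0^2+g_1^2\right).
\]
Since $A_2$ vanishes on affine functions, Eq. (\ref{exp}) implies $Q_2[G^\parallel]\le C(g_0^2+g_1^2)$. Hence $Q_2[G^\perp]\le CQ_2[G]$, and Eq. (\ref{hardy}) applied to $G^\perp$ completes the proof.

\section*{Appendix C: The limiting integral equations}

The diagonalization follows Refs. \cite{BS,JSW}. The $(\xi_1,\xi_2)$ marginal of $\rho$ has density
\[
\frac{\xi_1+\xi_2}{8\cosh(\xi_1/2)\cosh(\xi_2/2)\sinh[(\xi_1+\xi_2)/2]} .
\]
Let $\varphi(t)=\int G(\xi)e^{i\xi t/\pi}d\xi/[2\cosh(\xi/2)]$. The functions $1/[2\cosh(\xi/2)]$ and $\xi/[2\sinh(\xi/2)]$ have transforms $\pi\sech t$ and $\pi^2\sech^2t$. Parseval's identity gives
\[
\langle G,G\rangle=\frac14\int(|\varphi'|^2+|\varphi|^2)dt,\qquad\langle G,\mathcal EG\rangle=\pm\frac12\int|\varphi|^2\sech^2t\,dt,
\]
with the upper sign for even $G$ and the lower one for odd $G$. It also gives
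\[
J_0[G]=\frac\pi2\int\left(2\sech^3t-\frac43\sech t\right)\varphi\,dt,\qquad J_1[G]=\frac1{2i}\int\varphi\sech t\tanh t\,dt .
\]

Let $P_j$ be the Legendre polynomials. The functions $\varphi_j=\sech t\,P_j'(\tanh t)$, $j\ge1$, satisfy $-\varphi_j''+\varphi_j=e_j\varphi_j\sech^2t$. They correspond to polynomials $G$ of degree $j-1$, which form a complete set. Thus $\mathcal E$ is compact, with eigenvalues $2(-1)^{j-1}/e_j$.

The squared norm of the $j$-th polynomial is $e_j^2/[2(2j+1)]$. Substituting $\tanh t$ as the variable and integrating by parts, one finds $|J_1|=1$ on it for even $j$ and $|J_0|=4\pi/3$ for odd $j\ge3$. The other values vanish. This defines $\hat G_0$ and $\hat G_1$ in $L^2(\nu)$ and gives the series for $H$ and $H'$. The sums needed are those of
\begin{align*}
t_j&=\frac{2(2j+1)}{e_j(e_j-2)}=\frac1{j-1}-\frac1j-\frac1{j+1}+\frac1{j+2},\\
t_j'&=\frac{2t_j}{e_j-2}=\frac23\left[\frac1{(j-1)^2}-\frac1{(j+2)^2}\right]-t_j .
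\end{align*}
Over even $j$ they are $1/2$ and $\pi^2/18-1/3$, which are $H(1)$ and $H'(1)$. Over odd $j\ge3$ they are $1/6$ and $31/54-\pi^2/18$. Multiplied by $16\pi^2/9$, the latter are $J_0[\hat G_0]$ and $\langle\hat G_0,\mathcal E\hat G_0\rangle$.

To bound the growth, note that both solutions satisfy an equation $G+\gamma'\mathcal EG=B$, with $B$ bounded and $|\gamma'|\le3$. The Cauchy-Schwarz inequality shows that $\mathcal EG$, and hence $G$, is locally bounded. Let $\mathcal E_>$ be the compression of $\mathcal E$ to $|\xi|>M'$. On that set $G+\gamma'\mathcal E_>G$ is bounded, because $\mathcal E$ is an average. For large $M'$, compactness gives $3\|\mathcal E_>\|<1$. Also $3\mathcal E_>\xi^2\le\frac23\xi^2$, since $\mathcal E\xi^2=\xi^2/6+\text{const}$. The Neumann series then gives $|G|\le C(1+\xi^2)$.

Two solutions are explicit. With $\mathcal D=-\partial_t^2+1-2\sech^2t$, the equation for $\hat G_0$ is $\mathcal D\varphi=4\pi\sech^3t-\frac{8\pi}3\sech t$. Differentiating
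\[
\mathcal D\sech^zt=(1-z^2)\sech^zt+(z^2+z-2)\sech^{z+2}t
\]
at $z=1$ shows that $\varphi=\frac{4\pi}3\partial_z\sech^zt|_{z=1}$ solves it. The inverse transform of $\sech^zt$ is proportional to $|\Gamma(z/2+i\xi/2\pi)|^2$, which gives the digamma formula of Sect. 4.3. For $\gamma=1$ the equation for $\hat G_1$ is $\mathcal D\varphi=2i\sech t\tanh t$. Its solution is $\varphi=it\sech t$, that is, $\hat G_1=1/2-F$.

It remains to average $\Omega$. Put $y=\omega/2$ and
\[
d_\omega(\xi)=F(\xi-\omega)-F(\xi)=\frac{\sinh y}{\cosh(\xi-y)+\cosh y},\qquad\int d_\omega\,d\xi=\omega .
\]
Then $d\rho=d_\omega(\xi_1)d_\omega(\xi_4)\,d\xi_1d\xi_4d\omega/(4\sinh^2y)$. With $\delta G=G(\xi)-G(\xi-\omega)$ one has $a=\delta G(\xi_1)$ and $b=-\delta G(\xi_4)$, so that for any function $f$
\begin{equation}
\int f(\omega)(a\pm b)^2d\rho=\int\frac{f(\omega)\,d\omega}{2\sinh^2y}\left[\omega\int d_\omega\,\delta G^2d\xi\mp\left(\int d_\omega\,\delta G\,d\xi\right)^2\right].\label{omega}
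\end{equation}

For $G=1/2-F$ we have $\delta G=d_\omega$. The second term cancels when the two signs are added, and the first is $\omega I$, where $I=\int d_\omega^3d\xi$.

For $G=\mathrm{Re}\,\psi(1/2+i\xi/2\pi)$ the second term vanishes by parity. The function
\[
Y=\psi\!\left(\tfrac12+\tfrac{i\xi}{2\pi}\right)-\psi\!\left(\tfrac12+\tfrac{i(\xi-\omega)}{2\pi}\right)
\]
is analytic and $O(1/|\xi|)$ in the lower half plane, and equals $\delta G+i\pi d_\omega$ on the real axis. The imaginary part of $\int Y^3d\xi=0$ gives $\int d_\omega\,\delta G^2d\xi=\pi^2I/3$.

In both cases, then, $\Omega$ is averaged with the weight $yI\kappa$, where $\kappa=1/\sinh^2y$. Differentiating $\int d\xi/(\cosh\xi+\cosh y)=2y/\sinh y$ twice with respect to $\cosh y$ gives
\[
I=2y+3y\kappa-3\coth y,\qquad yI\kappa=\tfrac12y^2\kappa''+\tfrac32y\kappa' .
\]
For $\mathrm{Re}\,z>1$ one has $\int_0^\infty y^z\kappa\,dy=2^{1-z}\Gamma(z+1)\zeta_R(z)$, where $\zeta_R$ is Riemann's function. Integration by parts yields
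\[
\int_0^\infty(2y)^z\,yI\kappa\,dy=(z^2-1)\,\Gamma(z+1)\,\zeta_R(z),
\]
and this extends analytically to $\mathrm{Re}\,z>-3$. The logarithmic derivative at $z=0$ is $\ln2\pi-\gamma_E$, which is thus the mean of $\ln|\omega|$. The mean of $\Omega$ is zero, which proves $\bar\Omega(1)=0$ and the last identity in Eq. (\ref{numbers}).

\end{document}
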